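\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{When One Process Suffices:\\ Pricing Dynamic Information under Arbitrary Technologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A provider with limited throughput sells the resolution of an unknown state to customers whose discount rates are private. \citet{zhong2025} shows that one information process with a menu of time caps maximizes revenue, provided that the type distribution is regular and the entropy measuring throughput meets several conditions. I determine what holds without these hypotheses. For every continuous, strictly convex entropy, I give a necessary and sufficient condition for one process to be optimal under all type distributions, together with the optimal tariff. The condition covers every symmetric entropy, but it can fail with three or more states. With $n$ states, one process always earns at least $1/(n-1)$ of the optimal revenue. This constant is best possible for every $n$, even among smooth entropies and regular distributions.
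\end{abstract}

\noindent\textbf{Keywords:} screening; dynamic information design; usage caps; greedy exploration; simple versus optimal mechanisms.

\newpage
\section{Introduction}\label{sec:intro}

Consider two clients of a diagnostic service, each asking which of several faults caused an outage. One needs the answer within minutes, and the other can wait until morning. The best use of a few minutes is a quick check for one particular fault. The best use of a night may be a different investigation, and a failed quick check may make that investigation harder. Should the provider run one procedure for both clients and charge for its duration, or sell two procedures? If she insists on one, how much can she lose?

\citet{zhong2025} poses this problem for a provider who may design any belief process, subject to a bound on the growth of a convex function $H$ of the belief. His Theorem 1 says that a single \emph{greedy exploration process}, sold with a menu of time caps, is optimal. The theorem restricts both sides of the market. The distribution of discount rates must have a density with a monotone reverse hazard rate. The function $H$ must be twice differentiable and irreducible, must satisfy a boundedness condition and a boundary condition, and must have a Hessian with nonpositive off-diagonal entries. Shannon entropy qualifies, but the sign condition excludes the quadratic entropy once there are three states.

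\paragraph{Main result.} I assume only that $H$ is continuous and strictly convex, and I allow any distribution of discount rates with compact support in $(0,\infty)$. The analysis rests on a static problem: if the question is to remain unresolved with probability $m$, how should that probability be spread over the states to leave the most uncertainty? Call the technology \emph{nested} if each coordinate of the solution is nondecreasing in $m$.

Theorem~\ref{thm:1} identifies exactly when one process is optimal for all type distributions. Nestedness is sufficient, and an integrated version of it is necessary and sufficient. Under differentiability and Zhong's boundary condition, nestedness itself is necessary. It holds under his sign condition alone, for every symmetric entropy, and for every binary problem (Corollary~\ref{cor:1}). For smooth entropies that meet the boundary condition, Corollary~\ref{cor:2} gives the exact replacement for the sign condition.

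Theorem~\ref{thm:2} covers all remaining technologies. With $n$ states, one of $n-1$ explicit processes, sold with caps, earns at least $1/(n-1)$ of the optimal revenue. No larger constant is valid, even if every hypothesis of Zhong's theorem other than the sign condition is kept. The single-process conclusion therefore holds for all technologies if and only if $n=2$.

\paragraph{Scope.} The model is Zhong's: the state space is finite, only full resolution has value, and private information is one-dimensional. When one process is not optimal, I determine the worst-case loss but do not describe the optimal menu of processes.

\paragraph{Related literature.} The closest work is \citet{zhong2025}. His Proposition 1, that greedy exploration is optimal for every convex time preference, extends the binary-state theorem of \citet{chen2025}. Like him, I start from an accounting inequality of \citet{sannikov2024}. I replace his dual certificate by a scalar comparison argument, which needs no derivatives of $H$. The idea that a dynamic learning problem has a uniformly optimal solution when its static optima are monotone appears, for Gaussian sources, in \citet{liang2022}. Approximating the optima for all budgets by one increasing solution is the subject of incremental maximization \citep{bernstein2022}, where the objectives and the constants are different.

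The pricing step uses known ideas. The tariff is the demand-profile tariff of \citet{wilson1993}. To prove that it is optimal I follow \citet{yang2021,yang2026}: replace each allocation by one from a one-dimensional family, and use only downward incentive constraints. \citet{yang2026} shows in an abstract screening model that a suitable frontier of allocations is optimal whatever the type distribution, and he gives a converse in terms of demand curves. The removal of the hazard-rate condition should thus be credited to his method combined with Zhong's Proposition 1. I include a short proof that also allows atoms and gaps. The contribution here is on the technology side: which entropies admit a single optimal process, and how much is lost under those that do not.

Section~\ref{sec:framework} sets out the model and Section~\ref{sec:analysis} states the results. Section~\ref{sec:ext} treats other time preferences, and Section~\ref{sec:conclusion} draws the implications. Longer proofs are in the appendices.

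\section{Framework}\label{sec:framework}

\subsection{Setup}

The state lies in $\Theta=\{1,\dots,n\}$, with $n\ge2$, and the prior $\mu_0$ has full support. A provider (she) chooses a belief process $\langle\mu_t\rangle$, that is, a c\`adl\`ag martingale in $\Delta(\Theta)$ starting at $\mu_0$. Let $\tau\in(0,\infty]$ be the first time it reaches a vertex $e_\theta$. A customer (he) of type $r$ values the process at $\E[e^{-r\tau}]$.

The type has a right-continuous distribution function $G$ with compact support $\mathcal R\subset(0,\infty)$. I call $G$ \emph{regular} if $\mathcal R$ is an interval on which $G$ has a density $g$ with $g/G$ nonincreasing. Regularity is Zhong's hypothesis, and I do not impose it.

\subsection{Information Throughput}

Fix $\chi>0$ and a continuous, strictly convex $H:\Delta(\Theta)\to\R$. A process is \emph{feasible} if
\begin{equation}
\E[H(\mu_{t+h})-H(\mu_t)\mid\mathcal F_t]\le\chi h\qquad\text{for all }t,h\ge0.\tag{Info}\label{eq:info}
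\end{equation}
For $x\in\R^n_+$ write $|x|=\sum_\theta x(\theta)$. Extend $H$ homogeneously of degree one, and define the \emph{residual uncertainty}
\[
\Phi(x):=\sum_\theta x(\theta)H(e_\theta)-H(x),\qquad \Phi_0:=\Phi(\mu_0).
\]
Since beliefs are martingales, \eqref{eq:info} says that $\Phi(\mu_t)$ falls in expectation at rate at most $\chi$. The function $\Phi$ is continuous, concave, homogeneous and nonnegative, and it vanishes exactly on the coordinate axes. Strict convexity of $H$ gives
\begin{equation}
\Phi(x+y)\ge\Phi(x)+\Phi(y),\quad\text{with equality only if $x,y$ are linearly dependent.}\label{eq:super}
\end{equation}
Hence $\Phi$ is nondecreasing, and $\Phi(x+y)>\Phi(x)$ whenever $\Phi(x)>0$ and $y\in\R^n_+\setminus\{0\}$.

Where $H$ is differentiable, the Bregman divergence $D(e_\theta\mid\mu)$ equals $\partial_\theta\Phi(\mu)$. Let $A(\mu)$ be the set of \emph{closest states}, those that minimize it. The next assumption is used only where it is explicitly invoked.

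\begin{assumption}\label{ass:1}
$H$ is continuously differentiable at interior beliefs, and there is $\epsilon>0$ such that $\theta\notin A(\mu)$ whenever $\mu$ is interior and $\mu(\theta)\le\epsilon$.
\end{assumption}

The second clause is Assumption 1(ii) of \citet{zhong2025}. He also requires that $H$ be $C^2$ with an irreducible Hessian, that $\min_\theta D(e_\theta\mid\mu)$ be bounded, and that the Hessian have nonpositive off-diagonal entries. The last requirement, his Assumption 1(iii), is what I call the \emph{sign condition}.

\subsection{Mechanism}

A mechanism assigns to each $r\in\mathcal R$ a feasible process, with resolution time $\tau^r$, and a payment $P(r)$, with $P$ measurable. Writing $U(s\mid r)=\E[e^{-r\tau^s}]$, it must satisfy
\[
U(r\mid r)-P(r)\ge\max\{0,\ U(s\mid r)-P(s)\}\qquad\text{for all }r,s\in\mathcal R.
\]
Let $\Pi(G)$ be the supremum of the revenue $\int P\dd G$ over all mechanisms.

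\emph{Capping} a process at $T\in[0,\infty]$ replaces $\mu_t$ by $\mu_{t\wedge T}$, which preserves feasibility. A \emph{single-process menu} is a mechanism whose processes are all caps of one feasible process. Let $\Pi_1(G)$ be the supremum of revenue over these menus.

\subsection{Example}\label{sec:example}

Take three states, $H(\mu)=\sum_\theta\mu(\theta)^2$, $\mu_0=(\frac12,\frac14,\frac14)$ and $\chi=\frac3{16}$. Let $r$ equal $1$ or $2$ with equal probability. This distribution is not regular. The sign condition also fails: the $(1,2)$ entry of the Hessian is $2(e_1-\mu)\cdot(e_2-\mu)$, which is positive near $e_3$. Section~\ref{sec:revisited} gives the optimal mechanism.

\section{Analysis}\label{sec:analysis}

I first price a given process and then reduce the choice of process to the choice of a monotone curve. The two theorems follow from these steps.

\subsection{Pricing a Given Process}

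For random times in $[0,\infty]$, say that $\tau$ \emph{dominates} $\tau'$ if $\E[\tau\wedge T]\le\E[\tau'\wedge T]$ for all finite $T\ge0$. I use the same word for their laws and for processes that generate them. Let $\mathcal C$ be the class of continuous, convex, nonincreasing $\rho:\R_+\to\R_+$ with $\rho(\infty):=\lim_{t\to\infty}\rho(t)=0$. Each such $\rho$ is an integral of the functions $(T-t)^+$ against a nonnegative measure. Dominance is therefore equivalent to $\E[\rho(\tau)]\ge\E[\rho(\tau')]$ for all $\rho\in\mathcal C$.

An answer delivered at time $t$, sold on its own, earns the monopoly revenue
\[
R_G(t):=\max_{r\in\mathcal R}\,G(r)e^{-rt}.
\]
The maximum exists because $G$ is upper semicontinuous, and $R_G\in\mathcal C$. Let $\hat r(t)$ be the largest maximizer.

\begin{definition}[Cap tariff]
For a feasible process whose resolution time has law $F$, the cap tariff sells the cap $T$ at the price
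\[
p(T):=\int_{[0,T]}e^{-\hat r(t)t}\dd F(t)
\]
and assigns to type $r$ the cap $T(r):=\sup\{t\ge0:\hat r(t)\ge r\}$.
\end{definition}

\begin{proposition}[Revenue from one process]\label{prop:price}
Let $F$ be a probability law on $[0,\infty]$.
\begin{enumerate}[(i)]
\item A mechanism whose processes are all dominated by $F$ earns at most $\int R_G\dd F$.
\item If $F$ is the law of a feasible process, its cap tariff is a mechanism and earns $\int R_G\dd F$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:price}. A process dominates each of its caps, so
\begin{equation}
\Pi_1(G)=\sup\{\E[R_G(\tau)]:\langle\mu_t\rangle\text{ feasible}\}.\label{eq:pi1}
\end{equation}
By part (i), adding delays or lotteries over caps would not raise this value.

The most patient type has no cap. For every other type, $T(r)$ is the left derivative at $r$ of the least concave majorant of $\log G$. When $G$ is regular this is Zhong's cap $g(r)/G(r)$.

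\subsection{Chains and Greedy Exploration}

Summarize a process by its \emph{survivor vector}
\[
x_t:=\E[\mu_t\one\{\tau>t\}].
\]
Its $\theta$-coordinate is the probability that the state is $\theta$ and has not been learned by time $t$. The vector decreases from $\mu_0$, and $|x_t|=\Pr[\tau>t]$. I separate the curve it follows from the speed at which it moves.

A \emph{chain} is a coordinatewise nondecreasing map $\gamma:[0,1]\to\R^n_+$ with $|\gamma(m)|=m$ and $\gamma(1)=\mu_0$. Chains are Lipschitz. A \emph{profile} is a continuous nondecreasing $\varphi:[0,1]\to[0,\Phi_0]$ with $\varphi(0)=0$ and $\varphi(1)=\Phi_0$ that is strictly increasing where it is positive. By \eqref{eq:super}, each chain has the profile $\varphi_\gamma:=\Phi\circ\gamma$.

Given a profile, let $s_\varphi:(0,\Phi_0]\to(0,1]$ be its inverse, and put $s_\varphi(0):=0$. Define
\begin{equation}
t_\varphi(u):=\int_u^{\Phi_0}\frac{\mathrm dv}{\chi\,s_\varphi(v)},\label{eq:clock}
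\end{equation}
and let $u_\varphi(t)$ be the inverse of $t_\varphi$, extended by zero for $t\ge t_\varphi(0)$. Finally, define a law $F_\varphi$ by $1-F_\varphi(t):=s_\varphi(u_\varphi(t))$. Then
\begin{equation}
u_\varphi(t)=\Phi_0-\chi\int_0^t(1-F_\varphi(z))\dd z.\label{eq:u}
\end{equation}
Thus $u_\varphi(t)$ is the uncertainty left at time $t$ when unresolved questions always use full throughput. It tends to zero, so $F_\varphi$ has mean $\Phi_0/\chi$. For the profile of a chain I write $s_\gamma,t_\gamma,u_\gamma,F_\gamma$.

\begin{definition}[Breakthrough process]
The breakthrough process of a chain $\gamma$ reveals the state at a random time $\tau$ and sends no other signal, where
\[
\Pr[\text{the state is }\theta,\ \tau>t]=\gamma_\theta\bigl(1-F_\gamma(t)\bigr).
\]
\end{definition}

The static problem of the introduction is
\begin{equation}
\varphi^*(m):=\max\{\Phi(x):0\le x\le\mu_0,\ |x|=m\}.\tag{Static}\label{eq:static}
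\end{equation}
By \eqref{eq:super} it has a unique solution $x^*(m)$. The value $\varphi^*$ is concave and upper semicontinuous, hence continuous, and uniqueness then makes $x^*$ continuous. Also $\varphi^*(m)\ge m\Phi_0$, so enlarging $x^*(m)$ shows that $\varphi^*$ is strictly increasing. Hence $\varphi^*$ is a profile. Write $s^*,u^*,F^*$ for the associated objects.

\begin{definition}[Nestedness and greedy exploration]
The pair $(H,\mu_0)$ is nested if $x^*$ is a chain. In that case the greedy process is the breakthrough process of $x^*$.
\end{definition}

If $\Phi$ is differentiable at a strictly positive $x\le\mu_0$, the first-order conditions for \eqref{eq:static} read
\begin{equation}
x=x^*(|x|)\iff\text{every $\theta$ with $x(\theta)<\mu_0(\theta)$ lies in }A(x/|x|).\label{eq:kkt}
\end{equation}
Zhong's process runs at full throughput, explores only closest states, and keeps every explored state closest. By \eqref{eq:kkt}, it coincides with the greedy process under his assumptions.

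\begin{proposition}[Reduction to chains]\label{prop:chain}
For every $H$ and $\mu_0$:
\begin{enumerate}[(i)]
\item The breakthrough process of any chain $\gamma$ is feasible and has law $F_\gamma$.
\item The survivor vectors of any feasible process lie on some chain $\gamma$, and $F_\gamma$ dominates the process.
\item $F^*$ dominates every feasible process.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:chain}. Without nestedness, $F^*$ is only a bound. Following $x^*$ would require returning probability to a state after it has been resolved.

\subsection{Optimal Mechanism}

\begin{theorem}[When one process suffices]\label{thm:1}
For every $H$, $\mu_0$ and $\chi$, the following are equivalent.
\begin{enumerate}[(a)]
\item For every $G$, some single-process menu is an optimal mechanism.
\item For every regular $G$, some single-process menu is an optimal mechanism.
\item Some feasible process dominates every feasible process.
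\item One chain maximizes $J_m(\gamma):=\int_m^1\Phi(\gamma(z))z^{-2}\dd z$ over all chains, simultaneously for all $m\in(0,1)$.
\end{enumerate}
When these hold, the process in (c) with its cap tariff is optimal for every $G$, and
\[
\Pi(G)=\E\Bigl[\max_{r\in\mathcal R}G(r)e^{-r\tau}\Bigr].
\]
Nestedness implies (a)--(d), with the greedy process in (c). Under Assumption~\ref{ass:1}, nestedness is equivalent to (a)--(d).
\end{theorem}

\begin{proof}
Under (c), apply Proposition~\ref{prop:price} to the law of the dominant process. This gives (a), the optimality of the cap tariff, and the revenue formula. Clearly (a) implies (b). Under nestedness the greedy process has law $F^*$, so Proposition~\ref{prop:chain} gives (c). Appendix~\ref{app:thm1} proves that (b) implies (c), that (c) and (d) are equivalent, and that (d) implies nestedness under Assumption~\ref{ass:1}.
\end{proof}

In (a) and (b) the support varies with $G$. The two corollaries below, proved in Appendix~\ref{app:nested}, make the condition easy to check.

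\begin{corollary}[Sufficient conditions]\label{cor:1}
The greedy process with its cap tariff is optimal for every prior and every $G$ in each of these cases:
\begin{enumerate}[(i)]
\item $n=2$;
\item $\Phi$ is supermodular on $\R^n_+$;
\item $H$ is invariant under permutations of the states.
\end{enumerate}
In case (iii), $x^*_\theta(m)=\min\{\mu_0(\theta),c(m)\}$, where $c(m)$ makes the coordinates sum to $m$.
\end{corollary}

For $C^2$ entropies, case (ii) is the sign condition, so it contains Theorem 1 of \citet{zhong2025}. Case (iii) includes the quadratic entropy and the other Tsallis entropies in every dimension.

For a set $B$ of states, let $\Sigma_B(\mu)$ be the principal submatrix on $B$ of the Hessian of the homogeneous extension of $H$.

\begin{corollary}[The exact Hessian condition]\label{cor:2}
Suppose Assumption~\ref{ass:1} holds and, at interior beliefs, $H$ is $C^2$ with a Hessian that is positive definite on $\{z:\one\cdot z=0\}$. Then a single-process menu is optimal for every prior and every $G$ if and only if
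\begin{equation}
\Sigma_{A(\mu)}(\mu)^{-1}\one\ge0\quad\text{at every interior $\mu$ with }A(\mu)\ne\Theta.\label{eq:hess}
\end{equation}
\end{corollary}

The vector in \eqref{eq:hess} is proportional to the breakthrough rates in Zhong's construction. His conclusion thus survives exactly when those rates are never negative. With three states, \eqref{eq:hess} restricts the Hessian only where exactly two states $\theta,\theta'$ are closest, and there it asks that $H_{\theta\theta'}\le\min\{H_{\theta\theta},H_{\theta'\theta'}\}$. The sign condition asks that $H_{\theta\theta'}\le0$ everywhere.

\subsection{The Cost of a Single Process}

For a state $i$, let $\nu^i$ be the prior conditional on $\theta\ne i$. Restrict \eqref{eq:static} to the plane spanned by $e_i$ and $\nu^i$. This is a binary problem, and the proof of Corollary~\ref{cor:1}(i) shows that its solutions form a chain $\gamma^i$. Call the breakthrough process of $\gamma^i$ the \emph{$i$-versus-rest process}. Until the answer arrives, it leaves the relative odds of the states other than $i$ unchanged.

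\begin{theorem}[A sharp guarantee]\label{thm:2}\leavevmode
\begin{enumerate}[(i)]
\item For every $H$ and $\mu_0$ there is a state $k$ such that, for every $G$, some $i$-versus-rest process with $i\ne k$ earns at least $\Pi(G)/(n-1)$ under its cap tariff. In particular,
\[
\Pi_1(G)\ge\frac{\Pi(G)}{n-1}.
\]
\item For every $n\ge3$ and $\varepsilon>0$ there are $H$, $\mu_0$, $\chi$ and a regular $G$ with
\[
\Pi_1(G)\le\Bigl(\frac1{n-1}+\varepsilon\Bigr)\Pi(G).
\]
The function $H$ can be chosen smooth at interior beliefs and satisfying every hypothesis of \citet{zhong2025} except the sign condition.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (i)]
For $n=2$ this is Corollary~\ref{cor:1}(i), so let $n\ge3$. Let $a$ be a supergradient of $\Phi$ at $\mu_0$. Monotonicity gives $a\ge0$, and homogeneity gives $a\cdot\mu_0=\Phi_0$. Choose $k$ with $a_k$ largest, so that $a_k\ge\Phi_0$.

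Put $M_i(u):=1-s_{\gamma^i}(u)$ and $M(u):=1-s^*(u)$. I claim that
\begin{equation}
\sum_{i\ne k}M_i(u)\ge M(u)\qquad\text{for all }u\in[0,\Phi_0].\label{eq:cover}
\end{equation}
This is clear at $u=0$. For $u>0$ let
\[
K:=\{y:0\le y\le\mu_0,\ \Phi(\mu_0-y)\ge u\}.
\]
Then $M(u)$ is the largest $|y|$ in $K$, and $M_i(u)$ is the largest $|y|$ among points of $K$ in the plane of $e_i$ and $\nu^i$. Since $\Phi$ is nondecreasing, $K$ contains every nonnegative vector below one of its points. Fix $y\in K$ with $|y|=M(u)$. The vector $y(i)e_i+\bigl(\min_{j\ne i}y(j)\bigr)\nu^i$ lies below $y$, so
\begin{equation}
M_i(u)\ge y(i)+\min_{j\ne i}y(j)\qquad\text{for every }i.\label{eq:c1}
\end{equation}
Next, $(1-u/\Phi_0)\mu_0$ lies in $K$ and in every one of the planes. Moreover $u\le\Phi_0-a\cdot y\le\Phi_0(1-y(k))$. Hence
\begin{equation}
M_i(u)\ge1-u/\Phi_0\ge y(k)\qquad\text{for every }i.\label{eq:c2}
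\end{equation}

Let $j$ minimize $y(j)$ over $\Theta$, and pick $i\notin\{j,k\}$. By \eqref{eq:c1}, $M_i(u)\ge y(i)+y(j)$, and $M_l(u)\ge y(l)$ for each $l\notin\{i,j,k\}$. If $j=k$, these inequalities sum to \eqref{eq:cover}. If $j\ne k$, add $M_j(u)\ge y(k)$ from \eqref{eq:c2}. This proves the claim.

Since $F^*$ dominates $F_{\gamma^i}$, \eqref{eq:u} gives $u_{\gamma^i}\le u^*$. Each $M_i$ is nonincreasing, so
\[
\sum_{i\ne k}F_{\gamma^i}(t)=\sum_{i\ne k}M_i(u_{\gamma^i}(t))\ge\sum_{i\ne k}M_i(u^*(t))\ge M(u^*(t))=F^*(t).
\]
Integrate against the nonnegative measure $-\mathrm dR_G$. With Propositions~\ref{prop:price}(i) and~\ref{prop:chain}(iii), this gives
\[
\Pi(G)\le\int R_G\dd F^*\le\sum_{i\ne k}\int R_G\dd F_{\gamma^i}.
\]
By Proposition~\ref{prop:price}(ii), each of the $n-1$ summands is the revenue of a cap tariff.
\end{proof}

\paragraph{Proof strategy for part (ii).} Appendix~\ref{app:tight} builds a technology with $n-1$ rare states. Each can be checked on its own time scale, and the scales are far apart. Completing one check, or fractions of checks that add up to one, makes further checking slow. There are $n-1$ groups of customers, and each values mainly the check that matches its patience. A menu of $n-1$ processes collects about the same revenue from every group. A single process must divide one check among them.

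\subsection{Example Revisited}\label{sec:revisited}

The entropy in Section~\ref{sec:example} is symmetric, so Corollary~\ref{cor:1}(iii) applies. For $m\ge\frac34$ it gives $x^*(m)=(m-\frac12,\frac14,\frac14)$ and $\varphi^*(m)=1-\frac3{8m}$. For $m\le\frac34$ the coordinates are equal and $\varphi^*(m)=\frac23m$. By \eqref{eq:clock},
\[
1-F^*(t)=\begin{cases}(1+t)^{-1/2},&t\le\frac79,\\[2pt] \frac34\exp\bigl(-\frac9{32}(t-\frac79)\bigr),&t\ge\frac79.\end{cases}
\]
Here $R_G(t)=\max\{e^{-2t},\frac12e^{-t}\}$. The urgent type buys the cap $\log2$ for $\int_0^{\log2}e^{-2t}\dd F^*$. The patient type pays a further $\int_{\log2}^\infty e^{-t}\dd F^*$ to remove the cap.

\section{Extensions}\label{sec:ext}

The positive results extend to other time preferences and to heterogeneous valuations. Let type $r$ value an answer at time $t$ at $w_r(t)>0$, where $w$ is jointly continuous and each $w_r\in\mathcal C$ is twice continuously differentiable. Replace $e^{-rt}$ by $w_r(t)$ in the definitions of $U$, $R_G$ and the cap tariff, with $\sup\emptyset:=0$.

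\begin{proposition}[General time preferences]\label{prop:ext}
Suppose that, for each $t$, $w_r(t)$ is nonincreasing in $r$, while $-w_r'(t)/w_r(t)$ and $w_r''(t)/w_r(t)$ are nondecreasing in $r$. Then Proposition~\ref{prop:price} and Theorem~\ref{thm:2}(i) remain true. Under condition (c) of Theorem~\ref{thm:1}, the dominant process with its cap tariff is optimal for every $G$.
\end{proposition}

The proof is at the end of Appendix~\ref{app:price}. The hypotheses hold for $v(r)e^{-rt}$ and for the hyperbolic form $v(r)/(1+rt)$, where $v$ is any positive, continuous, nonincreasing valuation.

\section{Discussion and Conclusion}\label{sec:conclusion}

Whether caps on one process screen urgency optimally in every market depends only on the technology and the prior. If the technology treats the states symmetrically, the provider should explore the most likely states first, whoever her customers are. The distribution of urgency then affects only the tariff, which charges the monopoly price for each instant of service. If early and late customers call for conflicting searches, urgency alone can justify a product line. Such a line can multiply revenue by nearly $n-1$, and never by more.

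Two problems remain open. One is to describe the optimal menu when the conditions of Theorem~\ref{thm:1} fail. The other is to screen urgency together with a valuation that is not determined by it.

\appendix

\section{Feasibility and Dominance}\label{app:chain}

Vertices are absorbing for a martingale in the simplex. Hence $x_t=\mu_0-\E[\mu_\tau\one\{\tau\le t\}]$ is nonincreasing and right-continuous. The following inequality is from \citet{sannikov2024} and is Lemma 1 of \citet{zhong2025}.

\begin{lemma}[Accounting]\label{lem:account}
Every feasible process satisfies $\Phi(x_t)\ge\Phi_0-\chi\int_0^t|x_z|\dd z$ for all $t$.
\end{lemma}

\begin{proof}
By absorption and \eqref{eq:info}, $\E[\Phi(\mu_z)-\Phi(\mu_{z+h})]\le\chi h|x_z|$. Summing over a partition of $[0,t]$ and refining it gives $\E[\Phi(\mu_t)]\ge\Phi_0-\chi\int_0^t|x_z|\dd z$. Since $\Phi$ vanishes at the vertices and at zero, Jensen's inequality gives $\E[\Phi(\mu_t)]=\E[\Phi(\mu_t\one\{\tau>t\})]\le\Phi(x_t)$.
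\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
Let $\varphi$ be a profile. If a feasible process has $\Phi(x_t)\le\varphi(|x_t|)$ for all $t$, then $F_\varphi$ dominates it.
\end{lemma}

\begin{proof}
Put $u(t):=\Phi_0-\chi\int_0^t|x_z|\dd z=\Phi_0-\chi\E[\tau\wedge t]$. Lemma~\ref{lem:account} gives $u(t)\le\varphi(|x_t|)$. While $u(t)>0$, therefore, $|x_t|\ge s_\varphi(u(t))$, and
\[
\frac{\mathrm d}{\mathrm dt}\,t_\varphi(u(t))=\frac{|x_t|}{s_\varphi(u(t))}\ge1\quad\text{almost everywhere.}
\]
So $t_\varphi(u(t))\ge t$, that is, $u(t)\le u_\varphi(t)$. The last inequality is trivial when $u(t)\le0$. By \eqref{eq:u}, it is the required dominance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
(i) The path $x_t:=\gamma(1-F_\gamma(t))$ is right-continuous and decreases from $\mu_0$ to $0$, so it defines a joint law of the state and $\tau$. It satisfies $\Phi(x_t)=u_\gamma(t)$. The posterior is $x_t/|x_t|$ before $\tau$ and a vertex from $\tau$ on, and it is a c\`adl\`ag martingale. Whenever $x_t\ne0$ we have $\Phi(x_t)>0$, so the posterior reaches no vertex before $\tau$. On $\{\tau>t\}$, \eqref{eq:u} gives
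\[
\E[\Phi(\mu_t)-\Phi(\mu_{t+h})\mid\mathcal F_t]=\frac{\Phi(x_t)-\Phi(x_{t+h})}{|x_t|}=\frac{\chi\int_t^{t+h}|x_z|\dd z}{|x_t|}\le\chi h.
\]
On $\{\tau\le t\}$ the left side is zero.

(ii) The closure of $\{x_t:t\ge0\}\cup\{0\}$ is totally ordered and contains $0$ and $\mu_0$. Parametrize it by $|x|$ and interpolate linearly across gaps. The result is a chain with $x_t=\gamma(|x_t|)$. Apply Lemma~\ref{lem:compare} to $\varphi_\gamma$.

(iii) Apply Lemma~\ref{lem:compare} to $\varphi^*$.
\end{proof}

\section{Proofs of Propositions \ref{prop:price} and \ref{prop:ext}}\label{app:price}

\begin{proof}[Proof of Proposition~\ref{prop:price}(i)]
Let $\sigma:(0,1)\to[0,\infty]$ be the quantile function of $F$, and put $d_r(z):=e^{-r\sigma(z)}$. Dominance gives $U(r\mid r)\le\int_0^1d_r$. So there is $q(r)\in[0,1]$ with $U(r\mid r)=\int_0^{q(r)}d_r$.

\emph{Step 1: a cap is the least tempting way to deliver a given value.} I show that
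\begin{equation}
U(s\mid r)\ge\int_0^{q(s)}d_r\qquad\text{for }r<s.\label{eq:tempt}
\end{equation}
Take $q\in(0,q(s))$ with $T:=\sigma(q)<\infty$. Put $c:=e^{-(s-r)T}$ and $\rho(t):=e^{-st}-ce^{-rt}$. Then $\rho\ge0$ on $[0,T]$ and $\rho\le0$ afterwards. On $[0,T]$ we have $-\rho'\ge s\rho\ge0$ and $\rho''\ge s^2\rho\ge0$. Hence $\rho^+\in\mathcal C$, and
\[
U(s\mid s)-c\,U(s\mid r)\le\E[\rho^+(\tau^s)]\le\int\rho^+\dd F=\int_0^q(d_s-c\,d_r)\le U(s\mid s)-c\int_0^qd_r.
\]
Thus $U(s\mid r)\ge\int_0^qd_r$. Since $d_r=0$ where $\sigma=\infty$, taking the supremum over $q$ gives \eqref{eq:tempt}.

\emph{Step 2: finitely many types.} Fix a finite set $S\subset\mathcal R$. For $r\in S$ and $0<z\le\max_Sq$, let
\[
Q(r):=\max\{q(s):s\in S,\ s\ge r\},\qquad \ell(z):=\max\{s\in S:q(s)\ge z\}.
\]
Then $z\le Q(r)$ if and only if $r\le\ell(z)$. I claim that
\begin{equation}
P(r)\le\int_0^{Q(r)}d_{\ell(z)}(z)\dd z\qquad\text{for }r\in S.\label{eq:pay}
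\end{equation}
For $r=\max S$ this is the participation constraint. Proceed by downward induction on $r$. Choose $s$ to maximize $q$ among the types in $S$ above $r$, so that $Q(s)=q(s)$. Incentive compatibility, \eqref{eq:tempt} and the inductive hypothesis give
\[
P(r)\le U(r\mid r)-U(s\mid r)+P(s)\le\int_0^{q(r)}d_r-\int_0^{q(s)}d_r+\int_0^{q(s)}d_{\ell(z)}(z)\dd z.
\]
If $q(r)\le q(s)$, then $Q(r)=q(s)$ and \eqref{eq:pay} follows. Otherwise $Q(r)=q(r)$ and $\ell=r$ on $(q(s),q(r)]$, and it follows again.

\emph{Step 3: arbitrary distributions.} Draw $r_1,\dots,r_N$ independently from $G$, and let $G_N$ be their empirical distribution function. Averaging \eqref{eq:pay} over the sample gives
\[
\frac1N\sum_{j}P(r_j)\le\int_0^{\max_Sq}G_N(\ell(z))\,d_{\ell(z)}(z)\dd z\le\int R_G\dd F+\sup_r|G_N(r)-G(r)|.
\]
The function $P$ is bounded, because incentive compatibility gives $|P(r)-P(s)|\le1$. Let $N\to\infty$ and apply the strong law of large numbers and the Glivenko--Cantelli theorem.
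\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:price}(ii)]
For $r<s$ the ratio $e^{-st}/e^{-rt}$ is nonincreasing in $t$, so $\hat r$ is nonincreasing. If $t_j\uparrow t$, then $\lim\hat r(t_j)\ge\hat r(t)$, and the limit is a maximizer at $t$ by upper semicontinuity. So $\hat r$ is left-continuous. It follows that $t\le T(r)$ if and only if $r\le\hat r(t)$.

The payoff of type $r$ from the cap $T$ is $\int_{[0,T]}(e^{-rt}-e^{-\hat r(t)t})\dd F(t)$. The integrand is nonnegative for $t\le T(r)$ and nonpositive afterwards. Hence $T(r)$ is an optimal choice and yields a nonnegative payoff. By Tonelli's theorem, revenue equals $\int G(\hat r(t))e^{-\hat r(t)t}\dd F=\int R_G\dd F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Again $R_G\in\mathcal C$, and for $r<s$ the ratio $w_s/w_r$ is nonincreasing in $t$. In Step 1 take $c:=w_s(T)/w_r(T)$ and $\rho:=w_s-cw_r$. On $[0,T]$ the hypotheses give
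\[
-\rho'\ge(-w_s'/w_s)\rho\ge0,\qquad \rho''\ge(w_s''/w_s)\rho\ge0,
\]
so $\rho^+\in\mathcal C$. Step 2 is unchanged. In Step 3, the error term and the bound on price differences are multiplied by $\max_rw_r(0)$. Part (ii) uses only continuity, the monotone ratio, and the monotonicity of $w_r$ in $r$. Types above $\hat r(0)$ take the cap $0$, which is free because $\tau>0$. The remaining conclusions use preferences only through Proposition~\ref{prop:price} and the fact that $R_G\in\mathcal C$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{app:thm1}

\begin{lemma}[Uniqueness]\label{lem:unique}
For $a>0$, all feasible processes that maximize $\E[e^{-a\tau}]$ have the same law of $\tau$, and it equals $F_\gamma$ for some chain $\gamma$.
\end{lemma}

\begin{proof}
Take two maximizers, with survivor vectors $x_t$ and $\tilde x_t$. Choosing between them by a fair coin at time zero gives a third maximizer, with survivor vector $y_t=(x_t+\tilde x_t)/2$. Let $\gamma$ be a chain through the $y_t$. The law $F_\gamma$ dominates this process, and
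\[
\E[e^{-a\tau}]=1-a^2\int_0^\infty e^{-aT}\,\E[\tau\wedge T]\dd T.
\]
Optimality therefore forces the process to have law $F_\gamma$. Then $y_t=\gamma(1-F_\gamma(t))$, so $y$ satisfies Lemma~\ref{lem:account} with equality.

By concavity, $x$ and $\tilde x$ also satisfy it with equality, and $\Phi(x_t+\tilde x_t)=\Phi(x_t)+\Phi(\tilde x_t)$. By \eqref{eq:super}, $x_t$ and $\tilde x_t$ are linearly dependent. Put $u(t):=\Phi(x_t)$ and $\tilde u(t):=\Phi(\tilde x_t)$. Both are Lipschitz, nonincreasing and nonnegative, and both start at $\Phi_0$. While both are positive,
\[
(\log u)'=-\chi\frac{|x_t|}{\Phi(x_t)}=-\chi\frac{|\tilde x_t|}{\Phi(\tilde x_t)}=(\log\tilde u)'\quad\text{almost everywhere.}
\]
So $u=\tilde u$ until one of them vanishes, and both are zero from then on. Hence $\E[\tau\wedge t]$ is the same for the two processes at every $t$.
\end{proof}

\begin{lemma}[Regular approximation]\label{lem:approx}
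Let $G$ have finite support with smallest point $b$, and let $0<a<b$. There are regular distributions $G_j\ge G$, each with smallest type $a$, such that $R_{G_j}\to R_G$ uniformly.
\end{lemma}

\begin{proof}
On $[b,\max\mathcal R]$, let $\log G_j$ be the least concave majorant of $\log G$. It is piecewise linear and strictly increasing. On $[a,b]$, put
\[
G_j(r):=G(b)\Bigl(\frac{r-a}{b-a}\Bigr)^j.
\]
For large $j$ the function $\log G_j$ is concave across $b$, so $G_j$ is regular. Passing to the concave majorant does not change the maximum of $\log G(r)-rt$ over $r\ge b$. For $\eta\in(0,b-a)$, splitting $[a,b]$ at $b-\eta$ therefore gives
\[
0\le R_{G_j}(t)-R_G(t)\le\Bigl(1-\frac\eta{b-a}\Bigr)^j+\sup_{z\ge0}\bigl(e^{-(b-\eta)z}-e^{-bz}\bigr).
\]
Let $j\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof that (b) implies (c)]
Let $G$ be regular with smallest type $a$, and take the process behind an optimal single-process menu. By Proposition~\ref{prop:price}, it maximizes $\E[R_G(\tau)]$ and its cap tariff is optimal.

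This process also maximizes $\E[e^{-a\tau}]$. Suppose another process gave type $a$ a value higher by more than $\varepsilon>0$. Add it to the cap tariff at the price $p(\infty)+\varepsilon$, and let exactly those types switch who strictly prefer it. Type $a$ was buying the uncapped process at $p(\infty)$, so he switches. By continuity so do all nearby types, which have positive mass. Everyone who switches pays more than before, contradicting optimality.

By Lemma~\ref{lem:unique}, the law of the process depends only on $a$. Call it $F_a$. It maximizes $\E[R_G(\tau)]$ for every regular $G$ with smallest type $a$. By Lemma~\ref{lem:approx}, it does so for every $G$ with finite support in $(a,\infty)$. Taking a point mass at $b>a$ gives $F_a=F_b$. Thus one law, of the form $F_\gamma$, is optimal for $R_G$ for every finitely supported $G$.

Fix $T>0$ and $\varepsilon>0$. Let $G$ put mass $e^{-\varepsilon T}$ on $r=\varepsilon$ and the rest on $r=2\varepsilon$. Then $R_G(t)=e^{-\varepsilon(t+t\wedge T)}$. So $(1-R_G(t))/\varepsilon$ lies in $[0,2t]$ and tends to $t+t\wedge T$ as $\varepsilon\to0$. All breakthrough processes have the same finite mean $\Phi_0/\chi$. By dominated convergence, $F_\gamma$ minimizes $\E[\tau\wedge T]$ among them. Proposition~\ref{prop:chain}(ii) now gives (c).
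\end{proof}

\begin{proof}[Proof that (c) and (d) are equivalent]
By Proposition~\ref{prop:chain}, (c) holds if and only if some $F_\gamma$ dominates $F_{\tilde\gamma}$ for every chain $\tilde\gamma$. By \eqref{eq:u}, this dominance means $u_\gamma\ge u_{\tilde\gamma}$, or equivalently $t_\gamma\ge t_{\tilde\gamma}$ on $(0,\Phi_0]$. Substituting $1/s=1+\int_s^1z^{-2}\dd z$ in \eqref{eq:clock} and exchanging the integrals gives
\[
\chi\,t_\gamma(u)=\Phi_0-u+I_u(\gamma),\qquad I_u(\gamma):=\int_0^1(\varphi_\gamma(z)-u)^+z^{-2}\dd z.
\]
So (c) says that one chain maximizes $I_u$ for all $u\in(0,\Phi_0]$. By monotone convergence, such a chain also maximizes $I_0$.

Because profiles are nondecreasing,
\[
I_u(\gamma)=\sup_{m\in(0,1)}\bigl\{J_m(\gamma)-u(1/m-1)\bigr\},
\]
and the supremum is attained at $m$ when $u=\varphi_\gamma(m)$. Hence (d) implies (c). Conversely, let $\gamma$ maximize every $I_u$. Fix $m\in(0,1)$ and put $u:=\varphi_\gamma(m)$. For any chain $\tilde\gamma$,
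\[
J_m(\gamma)-u(1/m-1)=I_u(\gamma)\ge I_u(\tilde\gamma)\ge J_m(\tilde\gamma)-u(1/m-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof that (d) implies nestedness under Assumption~\ref{ass:1}]
Let $\gamma$ be the chain in (d), and let $(m_0,1]$ be the interval on which it is strictly positive. Its derivative $\gamma'(z)$ exists and lies in $\Delta(\Theta)$ for almost every $z$. For $m_0<m\le z\le1$ define
\[
\zeta(z):=\min_\theta\partial_\theta\Phi(\gamma(z)),\qquad
C_\theta(m,z):=\int_m^z\bigl[\partial_\theta\Phi(\gamma(v))-\zeta(v)\bigr]v^{-2}\dd v\ \ge0.
\]

\emph{Step 1: a first-order condition.} Fix $m\in(m_0,1)$ and a measurable $\omega:[m,1]\to\Delta(\Theta)$. On $[m,1]$ put
\[
\gamma^\varepsilon(v):=\mu_0-\int_v^1\bigl[(1-\varepsilon)\gamma'(z)+\varepsilon\omega(z)\bigr]\dd z.
\]
For small $\varepsilon>0$ this is strictly positive, and it extends linearly on $[0,m]$ to a chain. Differentiate $J_m(\gamma^\varepsilon)$ at $\varepsilon=0$ and exchange the integrals. Since the coordinates of $\omega-\gamma'$ sum to zero, optimality of $\gamma$ gives
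\[
\int_m^1\sum_\theta\bigl(\omega_\theta(z)-\gamma_\theta'(z)\bigr)C_\theta(m,z)\dd z\ge0.
\]
As $\omega$ is arbitrary, $\gamma'(z)$ is supported on the minimizers of $C_\theta(m,z)$ for almost every $z>m$. Apply this to rational $m$ and use continuity in $m$. There is then a set $Z$ of full measure in $(m_0,1)$ such that
\begin{equation}
z\in Z,\ \gamma'_\theta(z)>0\quad\Longrightarrow\quad C_\theta(m,z)=\min_{\theta'}C_{\theta'}(m,z)\ \text{ for all }m\in(m_0,z).\label{eq:foc}
\end{equation}
Dividing by $z-m$ and letting $m\uparrow z$ shows that $\partial_\theta\Phi(\gamma(z))=\zeta(z)$ for such $z$ and $\theta$.

\emph{Step 2: explored states stay closest.} Fix $m\in(m_0,1)$. The function $h(z):=\min_\theta C_\theta(m,z)$ is Lipschitz on $[m,1]$, with $h(m)=0$. Let $z\in Z\cap(m,1)$ be a point where $h$ is differentiable, and pick $\theta$ with $\gamma_\theta'(z)>0$. By \eqref{eq:foc}, $C_\theta(m,\cdot)$ touches $h$ from above at $z$. By the last sentence of Step 1, its derivative there is zero. So $h'=0$ almost everywhere, and $h\equiv0$.

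Now suppose $\gamma_\theta(m)<\mu_0(\theta)$. Then $\gamma'_\theta(z)>0$ for some $z\in Z\cap(m,1)$, and \eqref{eq:foc} gives $C_\theta(m,z)=0$. The integrand of $C_\theta$ is continuous and nonnegative, so $\partial_\theta\Phi(\gamma(m))=\zeta(m)$. By \eqref{eq:kkt}, $\gamma=x^*$ on $(m_0,1]$.

\emph{Step 3: no state is exhausted.} If $m_0>0$, then $\gamma_\theta(m_0)=0$ for some $\theta$. For $m$ just above $m_0$, the belief $\gamma(m)/m$ gives $\theta$ probability below $\epsilon$, yet $\theta$ is closest by Step 2. This contradicts Assumption~\ref{ass:1}. Hence $m_0=0$, and $x^*=\gamma$ is a chain.
\end{proof}

\section{Verifying Nestedness}\label{app:nested}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
By Theorem~\ref{thm:1}, it suffices to prove nestedness.

(i) Let $\nu$ maximize $\Phi$ on the simplex. On the segment $|x|=m$, the concave function $\Phi$ peaks at $m\nu$. So $x^*(m)$ is the feasible point nearest to $m\nu$:
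\[
x_1^*(m)=\min\bigl\{\mu_0(1),\ \max\{m\nu(1),\ m-\mu_0(2)\}\bigr\}.
\]
This is nondecreasing in $m$, and the same holds for the second coordinate.

(ii) The argument is that of \citet{topkis1978}. Let $0<m<m'<1$, $x:=x^*(m)$ and $x':=x^*(m')$. Let $\lambda\ge\lambda'$ be supergradients of $\varphi^*$ at $m$ and $m'$. On the box $[0,\mu_0]$, the point $x$ maximizes $\Phi-\lambda|\cdot|$ and $x'$ maximizes $\Phi-\lambda'|\cdot|$. Compare them with $x\wedge x'$ and $x\vee x'$, respectively, and add:
\[
(\lambda-\lambda')\bigl(|x|-|x\wedge x'|\bigr)\le\Phi(x)+\Phi(x')-\Phi(x\wedge x')-\Phi(x\vee x')\le0.
\]
If $\lambda>\lambda'$, this gives $x\le x'$. If $\lambda=\lambda'$, the midpoint of $x$ and $x'$ is also a maximizer, so equality holds in \eqref{eq:super}. Then $x=(m/m')x'\le x'$.

(iii) The function $\Phi$ is symmetric. Suppose that $x=x^*(m)$ has $x(j)<\mu_0(j)$ and $x(i)>x(j)$. Moving a little mass from $i$ to $j$ is feasible. It produces a point strictly between $x$ and the vector obtained from $x$ by swapping these two coordinates. By symmetry and strict concavity it raises $\Phi$, a contradiction. So every coordinate below its upper bound equals $\max_\theta x(\theta)$. This gives the stated formula, which is nondecreasing in $m$.
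\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
By Theorem~\ref{thm:1}, it suffices to show that \eqref{eq:hess} is equivalent to nestedness at every prior. The Hessian at $\mu$ is positive semidefinite, and its kernel is spanned by $\mu$. So $\Sigma_B(\mu)$ is positive definite for every nonempty $B\ne\Theta$.

\emph{Necessity.} Fix an interior $\mu$ with $A:=A(\mu)\ne\Theta$. The implicit function theorem gives a differentiable curve $x(c)$ with $x(0)=\mu$ that agrees with $\mu$ outside $A$ and satisfies $\partial_\theta\Phi(x(c))=\partial_\theta\Phi(\mu)-c$ for $\theta\in A$. Its derivative at zero, restricted to $A$, is $\Sigma_A(\mu)^{-1}\one$. The coordinates of this vector have a positive sum, so $|x(c)|$ is increasing near zero. Take the prior $(\mu+\one_A)/\lambda$, where $\lambda:=|\mu+\one_A|$. By \eqref{eq:kkt}, $x(c)/\lambda$ solves \eqref{eq:static} for $c$ near zero. Nestedness at this prior gives $\Sigma_A(\mu)^{-1}\one\ge0$.

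\emph{Sufficiency.} First, \eqref{eq:hess} implies
\begin{equation}
\Sigma_B(\mu)^{-1}\one\ge0\quad\text{for every nonempty }B\subseteq A(\mu)\text{ with }B\ne\Theta.\label{eq:sub}
\end{equation}
Indeed, the map $\mu\mapsto\nabla\Phi(\mu)$ from the open simplex to $\R^n/\R\one$ has an invertible derivative. So there are beliefs arbitrarily near $\mu$ whose gradient is $\nabla\Phi(\mu)-c\one_B$ modulo $\one$, with $c>0$. Their set of closest states is exactly $B$, and \eqref{eq:sub} follows by continuity.

Fix a prior. The vector $x^*(m)$ is strictly positive for all $m>0$. Otherwise there would be a largest $m>0$ at which a coordinate vanishes, and just above it \eqref{eq:kkt} would contradict Assumption~\ref{ass:1}.

Fix $m\in(0,1)$, put $\mu:=x^*(m)/m$, and take any sequence $m_j\downarrow m$ in $(m,1)$. Put $z_j:=x^*(m_j)-x^*(m)$. Pass to a subsequence along which $B:=\{\theta:x^*_\theta(m_j)<\mu_0(\theta)\}$ is constant and $z_j/\|z_j\|\to z$. By continuity and \eqref{eq:kkt}, each $z_j$ is supported on $B$, and the states in $B$ are closest at both $x^*(m_j)$ and $x^*(m)$. Differentiating the equality of their divergences gives $\Sigma_B(\mu)z=c\one$ for some $c$. Also $\one\cdot z\ge0$.

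If $B\ne\Theta$, then $c\,(\one\cdot z)=z^\top\Sigma_B(\mu)z>0$. So $c>0$, and $z\ge0$ by \eqref{eq:sub}. If $B=\Theta$, multiplying by $\mu$ gives $c=0$, so $z$ is a positive multiple of $\mu$. In both cases $z_j/(m_j-m)\to z/(\one\cdot z)\ge0$. Each coordinate of $x^*$ is thus continuous with nonnegative lower right Dini derivative, and hence nondecreasing.
\end{proof}

\section{Proof of Theorem \ref{thm:2}(ii)}\label{app:tight}

Put $N:=n-1\ge2$ and $\chi:=1$, and let $0<\delta<1/9$. Constants in $O(\cdot)$ depend only on $n$.

\paragraph{The technology.} For $k=1,\dots,N$ let $\mu_0(k)=b_k:=\delta^{n-k}$, and give state $n$ the remaining probability. Define three linear functions with nonnegative coefficients:
\[
L_1(x):=\sum_{k\le N}b_kx(k)+\frac{1-\sum_kb_k^2}{\mu_0(n)}\,x(n),\qquad
L_2(x):=\frac1{N-1}\sum_{k\le N}\frac{x(k)}{b_k},\qquad
L_3(x):=\frac{x(n)}{\mu_0(n)}.
\]
Their minimum $\Psi$ vanishes on the axes, and
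\[
\Psi(\mu_0)=1,\qquad\Psi(\mu_0-b_ke_k)=1-b_k^2.
\]
Smooth it by setting
\[
\Phi(x):=\bigl(L_1(x)^{-\alpha}+L_2(x)^{-\alpha}+L_3(x)^{-\alpha}\bigr)^{-1/\alpha}-\eta\sum_\theta x(\theta)\log\frac{x(\theta)}{|x|},\qquad H:=-\Phi.
\]
The first term is read as zero when $\Psi(x)=0$. It is continuous, concave and homogeneous, and it lies between $3^{-1/\alpha}\Psi$ and $\Psi$. Choose $\alpha$ large and $\eta>0$ small, so that
\[
|\Phi-\Psi|\le\kappa:=\delta b_1^2\quad\text{on }\{x\ge0:|x|\le1\}.
\]

The function $H$ is continuous and strictly convex on the simplex, and it is smooth in the interior. It vanishes at the vertices, so its residual uncertainty is $\Phi$. The first term of $\Phi$ has partial derivatives in $[0,1]$ with respect to each $L_j$. Hence $D(e_\theta\mid\mu)+\eta\log\mu(\theta)$ is bounded on the open simplex. This gives both Assumption~\ref{ass:1} and the boundedness of $\min_\theta D(e_\theta\mid\mu)$. The Shannon term makes the kernel of the Hessian exactly the span of $\mu$. The Hessian is therefore irreducible, since otherwise the restriction of $\mu$ to one block would also lie in the kernel.

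\paragraph{The customers.} Let $r_k:=\sqrt\delta/b_k^2$, so that $r_1>\dots>r_N$. Let $G_0$ be supported on these points with $G_0(r_k)=b_1/b_k$. By Lemma~\ref{lem:approx}, there is a regular $G\ge G_0$ with
\begin{equation}
R_G(t)\le R_{G_0}(t)+\delta b_1\le b_1\Bigl(\delta+\sum_{k\le N}\frac{e^{-r_kt}}{b_k}\Bigr).\label{eq:RG}
\end{equation}

\paragraph{Revenue from $N$ processes.} For each $k\le N$, take a chain that contains the segment from $\mu_0-b_ke_k$ to $\mu_0$. Let plan $k$ be its breakthrough process, capped at the time when the survivor vector reaches $\mu_0-b_ke_k$. By \eqref{eq:clock}, that time is at most
\[
\frac{b_k^2+2\kappa}{1-b_k}\le2b_k^2.
\]
The plan resolves the state with probability $b_k$. Offer it at the price $P_k:=(1-3\sqrt\delta)b_k$.

A type $r\le r_k$ obtains from plan $k$ a payoff of at least $b_ke^{-2\sqrt\delta}-P_k\ge\sqrt\delta\,b_k$. Any plan $j<k$ gives him at most $b_j\le\delta b_k$. So he buys a plan $j\ge k$ and pays at least $P_k$. With $P_0:=0$,
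\begin{equation}
\Pi(G)\ge\sum_{k\le N}(P_k-P_{k-1})\,G(r_k)\ge Nb_1(1-\delta)(1-3\sqrt\delta).\label{eq:many}
\end{equation}

\paragraph{Revenue from one process.} Take any feasible process and put $y_t:=\mu_0-x_t$, so that $|y_t|=\Pr[\tau\le t]$. Lemma~\ref{lem:account} gives $\Psi(x_t)\ge1-t-2\kappa$. Applied to $L_1$ and $L_2$, this says
\begin{equation}
L_1(y_t)\le t+2\kappa,\qquad\sum_{k\le N}\frac{y_t(k)}{b_k}\le1+(N-1)(t+2\kappa).\label{eq:two}
\end{equation}
Fix $k\le N$. The states below $k$ have total prior probability at most $2\delta b_k$. Each state above $k$, including $n$, has a coefficient of at least $b_k/\delta$ in $L_1$. Finally, $y_t(k)$ is nondecreasing in $t$ and at most $b_k$. Therefore
\[
|y_t|\le2\delta b_k+y_\delta(k)+b_k\one\{t>\delta\}+\frac{\delta(t+2\kappa)}{b_k}.
\]
Now use $\E[e^{-r_k\tau}]=\int_0^\infty r_ke^{-r_kt}|y_t|\dd t$, together with $r_kb_k^2=\sqrt\delta$ and $r_k\delta\ge\delta^{-1/2}$:
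\[
\frac{\E[e^{-r_k\tau}]}{b_k}\le\frac{y_\delta(k)}{b_k}+2\delta+e^{-1/\sqrt\delta}+\sqrt\delta+2\delta^2.
\]
Sum over $k$ and apply the second inequality in \eqref{eq:two} at $t=\delta$. By \eqref{eq:pi1} and \eqref{eq:RG},
\[
\Pi_1(G)\le b_1\bigl(1+O(\sqrt\delta)\bigr).
\]
With \eqref{eq:many}, this gives $\Pi_1(G)/\Pi(G)\le1/(n-1)+O(\sqrt\delta)$ as $\delta\to0$. \qed

\end{document}
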